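\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\one{\mathbf{1}}
\def\g{\mathfrak{g}}
\def\Cov{\mathrm{Cov}}
\def\Risk{\mathrm{Risk}}

\title{Anomalous Detection Thresholds for Sparse Signals\\ in the Critical Planar Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimax testing against an external field of strength $B$ on $s$ unknown sites, in the critical Ising model on a two-dimensional torus with $n$ sites. The critical exponents predict the detection threshold $s\tanh(B)\asymp n^{1/16}$, by a calculation that gives the right answer at high temperature and in the critical Curie--Weiss model. We prove that the prediction fails unless $s$ is of order $n$. For some $c>0$, all tests are powerless against $n^{1/16+c}$ signals, however strong they are. We also determine the order of the anomaly. With $m$ independent samples, the threshold lies between $n^{1/16}(n/s)^{c_*/m}$ and $n^{1/16}(n/s)^{C_*/m}$ for absolute constants $c_*,C_*>0$. The lower bound comes from signals on random Cantor sets, and the upper bound from an adaptive multiscale test. In particular, multiplying the sample size by a constant can improve the minimax rate by a power of $n$.
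\end{abstract}

\section{Introduction}

How weak can a sparse signal be and still be detected? For independent observations the answer is classical \citep{IS,DJ}. For Gaussian observations, the effect of dependence is governed by the covariance matrix \citep{HJ}. \citet{MMY} took up the question for binary data following an Ising model, and found that a phase transition of the model shows in the answer. In the Curie--Weiss model on $n$ sites, a field of strength $B$ on $s$ sites is detectable at the critical temperature when $s\tanh(B)\gg n^{1/4}$, while at other temperatures one needs $s\tanh(B)\gg n^{1/2}$.

The same question has since been pursued on lattices. \citet{MR} obtained the threshold $n^{1/2}$ at high temperature and in the plus phase at low temperature, and gave heuristics for the critical point. \citet{DMMY} and \citet{BMR} treated structured signals away from the lattice critical point, and the latter list the critical thresholds as an open problem. In two dimensions the critical exponents are known, so one might expect the threshold to be read off from them. We show that this expectation is false.

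Let $\T=(\mathbb Z/L\mathbb Z)^2$, $n=L^2$, and $\beta_c=\frac12\log(1+\sqrt2)$. For $\mu\in\mathbb R^\T$, the critical Ising model with external field $\mu$ is
\begin{equation}\label{eq:model}
\P_\mu(X=\sigma)\propto\exp\Big(\beta_c\sum_{x\sim y}\sigma_x\sigma_y+\mu^\top\sigma\Big),\qquad \sigma\in\{\pm1\}^\T,
\end{equation}
where the sum is over nearest neighbor edges. Working on the torus excludes boundary effects. We observe $m$ independent samples $X^{(1)},\dots,X^{(m)}$ from \eqref{eq:model}, and use $\P_\mu$ also for their joint law. The number $m$ stays fixed as $n\to\infty$, and $m=1$ is the setting of the papers above. We test
\begin{equation}\label{eq:hyp}
H_0:\mu=0\qquad\text{against}\qquad H_1:\mu\in\Xi(s,B),
\end{equation}
where $\Xi(s,B)$ is the set of vectors with exactly $s$ nonzero coordinates, each at least $B>0$. Both $s$ and $B$ may depend on $n$. The risk of a test $T$ is
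$$\Risk(T)=\P_0(T=1)+\sup_{\mu\in\Xi(s,B)}\P_\mu(T=0).$$
A sequence of tests is \emph{asymptotically powerful} if its risk tends to $0$. We say that \emph{all tests are asymptotically powerless} if $\inf_T\Risk(T)\to1$. Our findings are as follows.
\begin{itemize}
\item The rate $n^{1/16}$ given by the critical exponents is the threshold when $s\asymp n$. It is too small when $s=o(n)$, and too small by a power of $n$ when $s\le n^{1-\alpha}$ with $\alpha>0$.
\item With $m$ samples, the missing factor is a power of $n/s$ whose exponent is of exact order $1/m$.
\item A test that knows neither $s$ nor $B$, and runs in linear time, attains this order.
\end{itemize}
Both bounds come from one quantity, the interaction between two fields. The lower bound uses its subadditivity and saturation. The upper bound uses an inequality, valid for every ferromagnet, showing that it controls how far the response to a field falls short of being additive.

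Section \ref{sec:lower} derives the predicted rate and states the lower bound. Section \ref{sec:upper} presents the test and the resulting detection boundary. Section \ref{sec:disc} discusses what remains open. The theorems are proved in Section \ref{sec:proofs}, and three auxiliary lemmas in the Appendix.

\section{Sparse Testing under the Critical Planar Model}\label{sec:lower}

\subsection{The scaling rate}
Write $\Sigma_{xy}=\E_0X_xX_y$, and let $\chi=\sum_y\Sigma_{xy}$ be the susceptibility. To first order, a signal shifts the total magnetization $\sum_xX_x$ by $\chi s\tanh(B)$, while the null standard deviation is $\sqrt{n\chi}$. This suggests the threshold
$$s\tanh(B)\asymp\sqrt{n/\chi}.$$
The formula gives $n^{1/2}$ at high temperature, where $\chi\asymp1$, and $n^{1/4}$ in the critical Curie--Weiss model, where $\chi\asymp n^{1/2}$. Both values are correct. In model \eqref{eq:model}, $\Sigma_{xy}$ decays like $|x-y|^{-1/4}$, so $\chi\asymp n^{7/8}$ and the formula gives $n^{1/16}$. We call this the \emph{scaling rate}.

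For the Gaussian family $N(\Sigma\mu,\Sigma)$, which has the same null covariance and the same exponential tilt, the first order calculation is exact. There the sum of the coordinates gives a powerful test whenever $sB\gg n^{1/16}$.

\subsection{Undetectable signals above the scaling rate}
The Ising model behaves differently.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c_*\in(0,1/2]$ with the following property. Consider testing \eqref{eq:hyp} from $m\ge1$ samples of \eqref{eq:model}. If
$$s\tanh(B)\ll n^{1/16}(n/s)^{c_*/m},$$
then all tests are asymptotically powerless.
\end{theorem}

Since $\tanh(B)\le1$, a single sample cannot detect $n^{1/16+c_*/2}$ signals, even if their spins are in effect frozen to $+1$. The comparison with $N(\Sigma\mu,\Sigma)$ shows that the covariance does not determine even the exponent of the threshold. Theorem \ref{thm:lower} also holds on the $L\times L$ box with free boundary, as noted at the end of its proof.

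Informally, the reason is saturation. Whatever field a square of side $r$ carries, it acts on distant spins no more strongly than a frozen square does, that is, like about $r^{1/8}$ isolated signals. One can therefore put into the square a few times more signal than the scaling rate allows, and the excess is not felt outside. Inside the square the excess does leave evidence, but only a bounded amount per sample. That evidence is hidden by placing the square at random in a region $e^{O(m)}$ times larger. Repeating this step gains a constant factor every $O(m)$ dyadic scales. The resulting support is a random Cantor set whose dimension exceeds $1/8$ by an amount of order $1/m$.

\section{Multiscale Tests and the Size of the Anomaly}\label{sec:upper}

\subsection{A test along nested squares}
The signals just described leave a little evidence at each of many scales. We therefore add up evidence along nested sequences of squares.

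Identify $\T$ with $\{0,\dots,L-1\}^2$. For $j\ge0$ with $2^j\le L$, put $\ell_j=2^{-j}L$, and divide each axis into the intervals $[\lfloor i\ell_j\rfloor,\lfloor(i+1)\ell_j\rfloor)$. This gives nested partitions of $\T$ into $4^j$ \emph{cells}, with sides $\lfloor\ell_j\rfloor$ or $\lceil\ell_j\rceil$. Let $D_j(x)$ be the cell of depth $j$ containing $x$. Define
$$Y_j(x)=\frac{1}{\sqrt m\,|D_j(x)|^{15/16}}\sum_{i=1}^m\sum_{y\in D_j(x)}X^{(i)}_y,\qquad T_J(x)=\sum_{j=0}^J\max\{Y_j(x),0\}^2.$$
The normalization is that of the critical magnetization field \citep{CGN}. Our test rejects $H_0$ if
\begin{equation}\label{eq:test}
T_J(x)\ge C_0(J+t_n)\quad\text{for some $x\in\T$ and some $J\ge0$ with $2^J\le L$}.
\end{equation}
It can be computed in $O(mn)$ operations. Scanning along the paths of a tree goes back to \citet{ACHZ}, and scale dependent critical values to \citet{DS}.

\begin{theorem}\label{thm:upper}
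There are absolute constants $C_0$ and $C_*$ with the following property. Consider testing \eqref{eq:hyp} from $m\ge1$ samples of \eqref{eq:model}. If
$$\omega_n:=\frac{s\tanh(B)}{n^{1/16}(n/s)^{C_*/m}}\to\infty,$$
then the test \eqref{eq:test} is asymptotically powerful for any $t_n\to\infty$ with $t_n=o(\log\omega_n)$.
\end{theorem}

The proof establishes a converse to the saturation argument. If the response to a field is much smaller than its first order value, then the logarithm of the shortfall appears as evidence along one sequence of nested cells.

\subsection{Optimality}
Theorems \ref{thm:lower} and \ref{thm:upper} differ only in the constant in the exponent. Comparing powers of $n$ gives the following.

\begin{corollary}\label{cor}
Fix $m\ge1$.
\begin{enumerate}
\item[(a)] Let $s\asymp n$. All tests are asymptotically powerless if $s\tanh(B)\ll n^{1/16}$, and a powerful test exists if $s\tanh(B)\gg n^{1/16}$.
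\item[(b)] Let $s\asymp n^{1-\alpha}$ and $\tanh(B)\asymp n^{-\zeta}$, with $0<\alpha<1$ and $\zeta\ge0$. All tests are asymptotically powerless if $\zeta>\frac{15}{16}-(1+\frac{c_*}{m})\alpha$, and a powerful test exists if $\zeta<\frac{15}{16}-(1+\frac{C_*}{m})\alpha$.
\item[(c)] Let $s\asymp n^\gamma$, with $B$ bounded away from zero. All tests are asymptotically powerless if $\gamma<\frac1{16}+\frac{c_*}{2m}$, and a powerful test exists if $\gamma>\frac1{16}+\frac{C_*}{m}$.
\end{enumerate}
\end{corollary}

The line $\zeta=15/16-\alpha$ predicted by scaling is thus approached as $m\to\infty$, at speed exactly $1/m$, and is never attained. Part (c) also shows that for an absolute integer $k$, passing from $m$ to $km$ samples lowers the number of detectable signals by a power of $n$.

\section{Discussions}\label{sec:disc}
We have determined the order of the anomalous exponent, but not its value. Our constants come from crossing estimates and are not explicit, and we have not shown that the upper and lower detection exponents agree for a given $m$. The gap is widest for $m=1$. There Theorem \ref{thm:upper} is informative only for dense signals, and it can be supplemented by the bound $n^{1/2}$ of \citet[Theorem 4]{MMY}. The construction behind Theorem \ref{thm:lower} depends on more than the critical exponents, so we do not expect a simple formula for the single sample exponent.

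The lower bound uses planarity only through the upper bounds in Lemma \ref{lem:planar}. Estimates of that form are expected for the critical model in three dimensions as well. This suggests an anomalous threshold there too, which we do not prove.

\section{Proof of Main Results}\label{sec:proofs}

Throughout, $L$ is large, and $c,C$ are positive absolute constants that may change from line to line. In particular they do not depend on $m$. We write $b=\tanh(B)$, $|\cdot|$ for the sup norm (and distance on $\T$), $\|\cdot\|$ for the Euclidean norm, and $\Lambda_r(z)=\{x:|x-z|\le r\}$. Radii are integers.

We use three classical inequalities for ferromagnets.
\begin{itemize}
\item \citet{FKG}: increasing functions are positively correlated, and $\P_\mu$ is stochastically increasing in $\mu$.
\item \citet{GHS}, abbreviated GHS: on $\mu\ge0$, $\Cov_\mu(X_x,X_y)$ is nonincreasing in each coordinate of $\mu$.
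\item Griffiths' second inequality \citep{KS}: under $\P_0$, polynomials in $X$ with nonnegative coefficients are positively correlated.
\end{itemize}

\subsection{Interaction between fields}
Let $Z(\mu)=\E_0e^{\mu^\top X}$. The \emph{interaction} between two fields is
$$I(\mu,\nu)=\log\frac{Z(\mu+\nu)}{Z(\mu)Z(\nu)}.$$
It is symmetric, and $e^{I(\mu,\nu)}$ is the inner product of the two single sample likelihood ratios in $L^2(\P_0)$.

\begin{lemma}\label{lem:general}
In any ferromagnetic Ising model, the following hold for nonnegative fields.
\begin{enumerate}
\item[(a)] $0\le I(\mu+\mu',\nu)-I(\mu,\nu)\le I(\mu',\nu)$. Thus $I$ is nonnegative, nondecreasing and subadditive in each argument.
\item[(b)] $I(\mu,\nu)\le\sum_{x,y}\tanh(\mu_x)\tanh(\nu_y)\Sigma_{xy}$.
\item[(c)] For every site $y$,
$$\E_{\nu_1+\dots+\nu_k}X_y\ge\exp\Big(-\sum_{i<j}I(\nu_i,\nu_j)\Big)\sum_{i=1}^k\E_{\nu_i}X_y.$$
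\end{enumerate}
\end{lemma}

Covariance bounds like (b) underlie the second moment arguments of \citet{DMMY}. Part (c) replaces the exact recursion that is available on trees, where \citet{PP} showed how the cubic correction to additivity governs the critical model.

The next lemma contains all that we need about the critical planar model.

\begin{lemma}\label{lem:planar}
In model \eqref{eq:model} we have:
\begin{enumerate}
\item[(a)] $\Sigma_{xy}\le C(1+|x-y|)^{-1/4}$, and $\Sigma_{xy}\ge cR^{-1/4}$ if $\max(1,|x-y|)\le R\le L/20$.
\end{enumerate}
Moreover, to each field $\mu\ge0$ supported in $\Lambda_r(z)$, $1\le r\le L/16$, one can assign a \emph{charge} $q_{z,r}(\mu)\in[0,1]$ such that, for an absolute constant $K$:
\begin{enumerate}
\item[(b)] if $\nu\ge0$ is supported in $\Lambda_r(z')$ and $|z-z'|\ge8r$, then
$$I(\mu,\nu)\le K\,q_{z,r}(\mu)\,q_{z',r}(\nu)\,\big(r/|z-z'|\big)^{1/4};$$
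\item[(c)] if $\max(r,|y-z|)\le R\le L/20$, then $\E_\mu X_y\ge c\,q_{z,r}(\mu)\,r^{1/8}R^{-1/4}$.
\end{enumerate}
\end{lemma}

The bound $q_{z,r}\le1$ expresses saturation: it makes (b) uniform in the strength of the fields. Part (a) implies
\begin{equation}\label{eq:sum}
\sum_{y\in A}\Sigma_{xy}\le CR^{7/4}\qquad\text{for all $x\in\T$ and all sets $A$ with $|A|\le R^2$.}
\end{equation}
Lemmas \ref{lem:general} and \ref{lem:planar} are proved in the Appendix.

\subsection{Proof of Theorem \ref{thm:lower}}

\subsubsection{Reduction to a second moment}
For a random set $G\subset\T$ with an independent copy $G'$, let
$$\M(G)=\E\exp\{mI(B\one_G,B\one_{G'})\}.$$
Suppose $|G|\ge s$ always, and let $S$ consist of the first $s$ points of $G$ in a fixed order. Then $B\one_S\in\Xi(s,B)$. The likelihood ratio of the mixture of the laws $\P_{B\one_S}$ has mean $1$ and second moment $\M(S)$ under $\P_0$, and $\M(S)\le\M(G)$ by Lemma \ref{lem:general}(a). By the Cauchy--Schwarz inequality,
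$$\inf_T\Risk(T)\ge1-\tfrac12\sqrt{\M(G)-1}.$$
It therefore suffices to find $G$ with $|G|\ge s$ and $\M(G)\to1$.

\subsubsection{One step of the construction}
Say that $G$ has \emph{side} $r$ if $G\subset\{0,\dots,r-1\}^2$. Given such a $G$ and integers $h,w\ge1$, define
$$G^{h,w}=\bigcup_{d\in\{0,\dots,h-1\}^2}\big(G_d+8r(2wd+U_d)\big).$$
Here the $G_d$ are copies of $G$, the $U_d$ are uniform on $\{0,\dots,w-1\}^2$, and all are independent. The union is disjoint, and $G^{h,w}$ has side $16hwr$.

\begin{lemma}\label{lem:step}
If $16hwr\le L/2$, then
$$\log\M(G^{h,w})\le8Km\,h^{15/4}w^{-1/4}+h^2\big(w^{-2}\M(G)+8e^{Km}w^{-1/4}\big).$$
\end{lemma}

\begin{proof}
Take two independent copies of $G^{h,w}$, and let $I_{d,d'}$ be the interaction between piece $d$ of the first and piece $d'$ of the second, each carrying the field $B$. By subadditivity, the total interaction is at most $\sum_{d,d'}I_{d,d'}$.

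Two pieces translated by $8rv$ and $8rv'$, with $v\ne v'$, have interaction at most $K|v-v'|^{-1/4}$ by Lemma \ref{lem:planar}(b). For $d\ne d'$ we have $|v-v'|\ge w|d-d'|$. Since
\begin{equation}\label{eq:count}
\sum_{d\in\mathbb Z^2:\,0<|d|\le k}|d|^{-1/4}\le8k^{7/4},
\end{equation}
it follows that $\sum_{d\ne d'}I_{d,d'}\le8Kh^{15/4}w^{-1/4}$ always.

The variables $I_{d,d}$ are independent. With probability $w^{-2}$ we have $U_d=U'_d$, and then $e^{mI_{d,d}}$ has conditional mean $\M(G)$ by translation invariance. Otherwise
$$e^{mI_{d,d}}\le\exp\big(Km|U_d-U_d'|^{-1/4}\big)\le1+e^{Km}|U_d-U'_d|^{-1/4}.$$
By \eqref{eq:count}, $\E e^{mI_{d,d}}\le1+w^{-2}\M(G)+8e^{Km}w^{-1/4}$. Multiplying over $d$ proves the lemma.
\end{proof}

\subsubsection{Iteration}
Let $G_0$ be the full square of side $r_0=\min\{\lfloor b^{-8/15}\rfloor,\lceil\sqrt s\rceil\}\ge1$. The length $b^{-8/15}$ is the correlation length in a field of size $b$ \citep{CJN}. By Lemma \ref{lem:general}(b) and \eqref{eq:sum},
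$$\log\M(G_0)\le Cmb^2r_0^{15/4}\le Am,$$
where $A\ge108K+1$ is an absolute constant. Set
$$u=\lceil36e^{Am}\rceil,\qquad h=2u,\qquad w=u^{15},\qquad G_{j+1}=G_j^{h,w}.$$
Then $G_j$ has side $r_j=r_0(32u^{16})^j$ and exactly $r_0^2(4u^2)^j$ points. If $\M(G_j)\le e^{Am}$ and $r_{j+1}\le L/2$, Lemma \ref{lem:step} gives
$$\log\M(G_{j+1})\le8\cdot2^{15/4}Km+4u^{-28}e^{Am}+32u^{-7/4}e^{Km}\le108Km+1\le Am.$$
By induction,
\begin{equation}\label{eq:bounded}
\M(G_j)\le e^{Am}\qquad\text{as long as }r_j\le L/2.
\end{equation}
The dimension of the construction is
$$\delta=\frac{\log(4u^2)}{\log(32u^{16})}=\frac18+\frac{11\log2}{8\log(32u^{16})}\in\Big[\frac18+\frac cm,\,1\Big).$$
Put $\kappa=(\delta-1/8)/(2-\delta)$, and choose $c_*\le1/2$ so that $\kappa\ge c_*/m$ for all $m$. The hypothesis of the theorem then gives
$$\xi_n:=s^{1+\kappa}\,b\,n^{-1/16-\kappa}\to0.$$
We also record the identities
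\begin{equation}\label{eq:ident}
\frac1{1+\kappa}=\frac{8(2-\delta)}{15},\qquad\frac{1/16+\kappa}{1+\kappa}=\frac\delta2.
\end{equation}
Passing to subsequences, we may assume that $s/n$ either stays bounded away from zero or tends to zero.

\paragraph{The case $s\asymp n$:} Here $b\ll n^{-15/16}$. Take $G=\T$. By Lemma \ref{lem:general}(b) and \eqref{eq:sum}, $\log\M(G)\le Cmb^2n^{15/8}\to0$.

\paragraph{The case $s=o(n)$:} Let $J$ be the first index with $r_0^2(4u^2)^J\ge s$. We claim that $r_J=o(L)$. If $J=0$, this holds because $r_0\le\lceil\sqrt s\rceil$. If $J\ge1$, then $r_0^2<s$, so $r_0\ge b^{-8/15}/2$. Minimality of $J$ gives $r_J\le32u^{16}r_0(s/r_0^2)^{1/\delta}$. By \eqref{eq:ident},
$$(r_J/L)^\delta\le128u^{16}\,s\,b^{8(2-\delta)/15}n^{-\delta/2}=128u^{16}\,\xi_n^{1/(1+\kappa)}\to0.$$
This proves the claim.

Finally, place $G_J$ at random: let $w_n=\lfloor L/(32r_J)\rfloor\to\infty$ and $G=G_J^{1,w_n}$. Then $|G|\ge s$, and Lemma \ref{lem:step} with \eqref{eq:bounded} gives
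$$\log\M(G)\le8Kmw_n^{-1/4}+e^{Am}w_n^{-2}+8e^{Km}w_n^{-1/4}\to0.$$
This completes the proof. \qed

\medskip
We used only the upper bound in Lemma \ref{lem:planar}(a), and part (b) with the charges replaced by $1$. Both come from upper bounds on connection probabilities, which persist when edges are deleted. The proof therefore applies to the box with free boundary, once $\M(G)$ is replaced by its maximum over the translates of $G$ that fit in the box.

\subsection{Proof of Theorem \ref{thm:upper}}

\subsubsection{Reduction to the mean response}
The following lemma, proved in the Appendix, fixes $C_0$ and controls the Type I error.

\begin{lemma}\label{lem:null}
There is an absolute constant $C_0$ such that the test \eqref{eq:test} rejects with $\P_0$-probability at most $6e^{-4t_n}$. Moreover, for all $x$ and $J$, all $\mu\ge0$ and all $a\in[0,\infty)^{J+1}$,
$$\mathrm{Var}_\mu\Big(\sum_{j=0}^Ja_jY_j(x)\Big)\le C\|a\|^2.$$
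\end{lemma}

The rejection region is increasing and $B\ge b$. For the Type II error it is therefore enough to consider $\mu=b\one_S$ with $|S|=s$. Let
$$v_j(x)=|D_j(x)|^{-15/16}\sum_{y\in D_j(x)}\E_\mu X_y\ge0,\qquad V_J(x)=\sum_{j=0}^Jv_j(x)^2.$$
Take $a_j=v_j(x)/\sqrt{V_J(x)}$. Then $\sqrt{T_J(x)}\ge\sum_ja_jY_j(x)$, and the right side has mean $\sqrt{mV_J(x)}$ and variance at most $C$. By Chebyshev's inequality,
$$\P_\mu\big(T_J(x)<mV_J(x)/4\big)\le\frac{C}{mV_J(x)}.$$
Hence it suffices to show that, for all large $n$ and every $S$, there are $x$ and $J$ with
\begin{equation}\label{eq:goal}
mV_J(x)\ge4C_0(J+t_n).
\end{equation}

\subsubsection{Cutting a rectangle}
For $A\subset\T$ write $\mu_A=b\one_{S\cap A}$. Fix a cell $D_*$ of depth $7$ with $|S\cap D_*|\ge4^{-7}s$. Its sides are at most $L/100$. Define
$$W(A)=|D_*|^{-15/16}\sum_{y\in D_*}\E_{\mu_A}X_y.$$
If $A\subset D_*$ is a rectangle whose longer side has $R$ sites, let
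$$\eta(A)=R^{1/8}\min\{\E_{\mu_A}X_y:\ \mathrm{dist}(y,A)\le R\}.$$
The next lemma says that the response per signal lost at one scale is at most \emph{quadratic} in $\eta(A)$. This is what produces the order $1/m$. The proof averages over the position of a cut, a device familiar from random partitions of metric spaces \citep{Bartal}.

\begin{lemma}\label{lem:cut}
Let $A\subset D_*$ be a rectangle that meets $S$ and has longer side $R\ge2$. Put $\varepsilon=\eta(A)^2+1/R$. There is a rectangle $A^*\subset A$ that meets $S$, obtained by shortening a longest side of $A$ to at most $3R/4$, such that
$$\frac{W(A)}{|S\cap A|}\ge e^{-C\varepsilon}\,\frac{W(A^*)}{|S\cap A^*|}.$$
\end{lemma}

\begin{proof}
It suffices to find two disjoint rectangles $A',A''\subset A$ of the stated shape with
\begin{equation}\label{eq:two}
W(A)\ge e^{-C\varepsilon}\{W(A')+W(A'')\},\qquad|S\cap A'|+|S\cap A''|\ge e^{-C\varepsilon}|S\cap A|.
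\end{equation}
We then let $A^*$ be the one with the larger response per signal, among those that meet $S$.

Let $\varepsilon_0$ be a small absolute constant, chosen below. If $\varepsilon\ge\varepsilon_0$, cut $A$ into two nearly equal halves. Monotonicity gives $W(A)\ge\{W(A')+W(A'')\}/2$, so \eqref{eq:two} holds.

Now let $\varepsilon<\varepsilon_0$, and suppose the longer side is horizontal. Write $\eta=\eta(A)>0$, $\rho=\lceil\eta^2R\rceil$ and $N=\lceil R/\rho\rceil$. Then $\eta^2\le\rho/R\le\varepsilon$ and $N\ge1/\varepsilon$. Tile $A$ by $\rho\times\rho$ squares, truncated along the top and right sides, and index the tiles by their positions $p\in\{1,\dots,N\}^2$. Let $z_p$ be the lower left corner of tile $p$, let $\nu_p$ be the restriction of $\mu$ to the tile, and let $q_p=q_{z_p,\rho}(\nu_p)$. Lemma \ref{lem:planar} gives
\begin{align}
I(\nu_p,\nu_{p'})&\le Kq_pq_{p'}|p-p'|^{-1/4}&&\text{if }|p-p'|\ge8,\label{eq:tile1}\\
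\E_{\nu_p}X_y&\ge cq_p\rho^{1/8}R^{-1/4}&&\text{if }\mathrm{dist}(y,A)\le R.\label{eq:tile2}
\end{align}

We first show that the total charge satisfies
\begin{equation}\label{eq:total}
\sum_pq_p\le C\eta(R/\rho)^{1/8}.
\end{equation}
Split the tiles into $64$ classes according to $p$ modulo $8$. Consider a family of tiles from one class whose charges have sum $Q\le2$. By \eqref{eq:tile1}, its pairwise interactions sum to at most $2K$. Monotonicity, Lemma \ref{lem:general}(c) and \eqref{eq:tile2} then give $\eta\ge ce^{-2K}Q(\rho/R)^{1/8}$. Thus
$$Q\le C\eta(R/\rho)^{1/8}\le C\eta^{3/4}<1,$$
if $\varepsilon_0$ is small enough. Each $q_p$ is at most $1$, so a class of total charge above $2$ would contain a family with $Q\in[1,2]$, which is impossible. The last display therefore applies to every whole class, and \eqref{eq:total} follows.

Next choose an integer $i$ uniformly from $[N/3,N/2]$. For small $\varepsilon_0$ there are at least $N/7$ choices. Let $A'$ be the union of the columns of tiles with index at most $i$, and $A''$ the union of those with index at least $i+8$. Both have width at most $3R/4$.

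A given column is discarded for at most seven values of $i$. So the expected fraction of $S\cap A$ that is discarded is at most $49/N\le49\varepsilon$. A given pair $p,p'$ has $p$ in $A'$ and $p'$ in $A''$ for at most $|p-p'|\le N$ values of $i$. By subadditivity, \eqref{eq:tile1} and \eqref{eq:total}, the expectation of $I(\mu_{A'},\mu_{A''})$ is at most
$$\frac{7K}N\sum_{p,p'}q_pq_{p'}|p-p'|^{3/4}\le7KN^{-1/4}\Big(\sum_pq_p\Big)^2\le C\eta^2.$$
For some $i$, then, the discarded fraction and the interaction are both at most $C\varepsilon$, with $C$ independent of $\varepsilon_0$. Take $\varepsilon_0$ so small that $C\varepsilon_0\le1/2$. The bound on the discarded fraction gives the second inequality in \eqref{eq:two}. Monotonicity and Lemma \ref{lem:general}(c) give the first.
\end{proof}

\subsubsection{Evidence along a path}
Let $\tau=sb\,n^{-1/16}=\omega_n(n/s)^{C_*/m}$, so that $\tau\ge1$ for large $n$. We show that there are $x$ and $J$ with
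\begin{equation}\label{eq:path}
V_J(x)\ge c_1\log\tau-C,\qquad J\le7+\log(\tau n/s),
\end{equation}
where $c_1>0$ is an absolute constant.

Apply Lemma \ref{lem:cut} repeatedly, starting from $A_0=D_*$, until a single site $x\in S$ remains. Let $A_k$ run over the rectangles that were cut, and let $R_k\ge2$ be their longer sides. These are nonincreasing and satisfy $R_{k+2}\le3R_k/4$. Hence $\sum_k1/R_k\le C$, and each interval $[\ell_j,2\ell_j)$ contains $R_k$ for at most six values of $k$.

Since $\E_{\mu_{\{x\}}}X_y=\tanh(b)\Sigma_{xy}$, Lemma \ref{lem:planar}(a) gives $W(\{x\})\ge cbL^{-1/8}=cbn^{-1/16}$. As $D_*=D_7(x)$, we obtain
\begin{equation}\label{eq:chain}
v_7(x)\ge W(D_*)\ge c\,\tau\exp\Big(-C\sum_k\eta(A_k)^2\Big).
\end{equation}

Consider first the small rectangles. GHS gives $\E_{\mu_A}X_y\le b\sum_{z\in A}\Sigma_{zy}$, so $\eta(A_k)\le CbR_k^{15/8}$ by \eqref{eq:sum}. The indices with $R_k<b^{-8/15}$ therefore contribute at most $C$ to the sum in \eqref{eq:chain}.

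For every other $k$, let $j(k)$ be the depth with $\ell_{j(k)}\le R_k<2\ell_{j(k)}$. The cell $D_{j(k)}(x)$ has sides between $R_k/4$ and $R_k$, and it contains $x\in A_k$. All its sites thus lie within distance $R_k$ of $A_k$, and monotonicity gives $v_{j(k)}(x)\ge c\,\eta(A_k)$.

Let $J$ be the maximum of $7$ and these depths $j(k)$. We have $2^{j(k)}\le2Lb^{8/15}=2(\tau n/s)^{8/15}$, which gives the bound on $J$ in \eqref{eq:path}. Also $\sum_k\eta(A_k)^2\le C+CV_J(x)$. Taking logarithms in \eqref{eq:chain} and using $\log v_7(x)\le v_7(x)^2\le V_J(x)$ completes the proof of \eqref{eq:path}.

\subsubsection{Proof of \eqref{eq:goal}}
Set $m_0=8C_0/c_1$ and $C_*=14m_0$.

\paragraph{The case $m\ge m_0$:} For $x$ and $J$ as in \eqref{eq:path},
$$mV_J(x)-4C_0J\ge\frac{mc_1}2\log\tau-4C_0\log(n/s)-Cm\ge4C_0\log\omega_n-Cm.$$
The right side exceeds $4C_0t_n$ for large $n$.

\paragraph{The case $m<m_0$:} Here the total magnetization suffices. Since $bn^{15/16}=\tau n/s\to\infty$, we have $1\le b^{-8/15}=o(L)$. Choose $j$ with $b^{-8/15}\le\ell_j<2b^{-8/15}$. For a cell $D$ of depth $j$, apply Lemma \ref{lem:general}(c) to the single site components of $\mu_D$. Their interactions sum to at most $Cb^2\ell_j^{15/4}\le C$. Hence, for $y\in D$,
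$$\E_\mu X_y\ge\E_{\mu_D}X_y\ge cb\,|S\cap D|\,\ell_j^{-1/4}.$$
Summing over $y$ and $D$, and using $C_*/m\ge14$, we get
$$v_0(x)\ge cn^{-15/16}sb\,\ell_j^{7/4}\ge cn^{-15/16}sb^{1/15}=c\,\tau^{1/15}(s/n)^{14/15}\ge c\,\omega_n^{1/15}.$$
So \eqref{eq:goal} holds with $J=0$. This completes the proof. \qed

\section*{Appendix -- Proof of Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{lem:general}]
For (a), differentiate $\log Z(\mu+t\mu'+t'\nu)$ in $t$ and $t'$ to get
$$I(\mu+\mu',\nu)-I(\mu,\nu)=\int_0^1\!\!\int_0^1\Cov_{\mu+t\mu'+t'\nu}\big(\mu'^\top X,\nu^\top X\big)\,dt\,dt'.$$
The integrand is nonnegative by FKG. By GHS it is largest at $\mu=0$, where the integral equals $I(\mu',\nu)$.

For (b), subadditivity reduces the claim to fields supported at single sites $x$ and $y$, possibly equal. For these, $I=\log\{1+\tanh(\mu_x)\tanh(\nu_y)\Sigma_{xy}\}$.

For (c), write $\mathsf s_\mu=\sinh(\mu^\top X)$ and $\mathsf c_\mu=\cosh(\mu^\top X)$. For $\mu\ge0$ both are polynomials in $X$ with nonnegative coefficients. By spin flip symmetry, $\E_0\mathsf c_\mu=Z(\mu)$ and $\E_0[X_y\mathsf s_\mu]=Z(\mu)\E_\mu X_y$. The addition formula for $\sinh$ and Griffiths' second inequality give
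$$Z(\mu+\nu)\,\E_{\mu+\nu}X_y=\E_0[X_y\mathsf s_\mu\mathsf c_\nu]+\E_0[X_y\mathsf s_\nu\mathsf c_\mu]\ge Z(\mu)Z(\nu)\,(\E_\mu X_y+\E_\nu X_y).$$
This is the case $k=2$. The general case follows by induction, using (a).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:planar}]
We use the random cluster representation \citep{Grimmett}. On a finite graph with couplings $\beta_e\ge0$, it gives a set $\omega$ of open edges a weight proportional to $2^{k(\omega)}\prod_{e\in\omega}(e^{2\beta_e}-1)$, where $k(\omega)$ counts clusters. The zero field correlation of two spins equals the probability that they are connected. The measure satisfies the FKG inequality and the domain Markov property, and it is increasing in the couplings and in the boundary condition. A field $\mu\ge0$ is represented by an extra vertex $\g$, joined to each $x$ with coupling $\mu_x$. Then $\E_\mu X_y$ is the probability that $y\leftrightarrow\g$.

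We need two standard estimates for the critical measure on the annulus $\Lambda_R\setminus\Lambda_r$. Both hold uniformly in the boundary condition.
\begin{enumerate}
\item[(R1)] If $r\ge1$ and $R\ge3r/2$, then an open circuit in the annulus surrounds $\Lambda_r$ with probability at least $c$, and $\Lambda_r\leftrightarrow\partial\Lambda_R$ with probability at most $1-c$.
\item[(R2)] If $0\le r<R$, then the probability that $\Lambda_r\leftrightarrow\partial\Lambda_R$ lies between two constant multiples of $(\max(r,1)/R)^{1/8}$.
\end{enumerate}
Estimate (R1) comes from Theorem 1 of \citet{DHN}. Estimate (R2) combines the two point asymptotics of \citet{Wu} with the one arm and mixing estimates in Section 5 of \citet{DHN}, and with quasi-multiplicativity \citep[Theorem 1.3]{CDH}.

Consider the graph formed by $\Lambda_{2r}(z)$ and $\g$, with the vertices of $\partial\Lambda_{2r}(z)$ wired to one another. Define $q_{z,r}(\mu)$ to be the probability that $\g\leftrightarrow\partial\Lambda_{2r}(z)$ in this graph.

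\emph{Part (a).} If $x\leftrightarrow y$ and $|x-y|\ge3$, each point is connected to the boundary of the box of radius $\lceil|x-y|/2\rceil-1$ around it. These boxes are disjoint, so (R2) gives the upper bound.

For the lower bound, let $0\le r\le R$ and $\max(1,|y-z|)\le R\le L/20$. Let $H$ be the event that the open lattice edges contain
\begin{itemize}
\item a path from $\Lambda_r(z)$ to $\partial\Lambda_{4R}(z)$,
\item a circuit in $\Lambda_{4R}(z)\setminus\Lambda_{2R}(z)$ surrounding $z$, and
\item a path from $y$ to $\partial\Lambda_{5R}(y)$.
\end{itemize}
Both paths meet the circuit. By FKG, (R1) and (R2), the event $H$ has probability at least $c\max(r,1)^{1/8}R^{-1/4}$, with or without a nonnegative field. Taking $r=0$ and $z=x$ proves the lower bound.

\emph{Part (b).} By FKG and symmetry, $Z(\mu-\nu)\le Z(\mu)Z(\nu)$. Hence
$$e^{I(\mu,\nu)}\le\frac{Z(\mu+\nu)}{Z(\mu-\nu)}=\frac{1+t}{1-t},\qquad\text{where } t=\frac{Z(\mu+\nu)-Z(\mu-\nu)}{Z(\mu+\nu)+Z(\mu-\nu)}.$$
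Add two vertices $\g$ and $\g'$, coupled to $\T$ through $\mu$ and $\nu$ respectively. Then $t$ is the correlation of their spins, so it is the probability that $\g\leftrightarrow\g'$.

Put $R=\lceil|z-z'|/2\rceil-1\ge3r$, so that $\Lambda_R(z)$ and $\Lambda_R(z')$ are disjoint. A connection from $\g$ to $\g'$ requires that $\g\leftrightarrow\partial\Lambda_{2r}(z)$ inside $\Lambda_{2r}(z)$, and that $\Lambda_R(z)\setminus\Lambda_{2r}(z)$ be crossed. It requires the same two events around $z'$. These four events depend on disjoint sets of edges. Given all other edges, the first has probability at most $q_{z,r}(\mu)$, and the second at most $\min\{1-c,C(r/R)^{1/8}\}$. Therefore
$$t\le1-c\qquad\text{and}\qquad t\le C\,q_{z,r}(\mu)\,q_{z',r}(\nu)\,(r/|z-z'|)^{1/4}.$$
Since $I(\mu,\nu)\le2t/(1-t)$, part (b) follows.

\emph{Part (c).} Let $F$ be the increasing event that some open circuit in $\Lambda_{2r}(z)\setminus\Lambda_r(z)$ surrounds $z$ and is connected to $\g$. By (R1), an open circuit exists with probability at least $c$. Condition on the outermost one. The configuration inside it, including the edges at $\g$, then has the law with wired boundary condition on the circuit. By monotonicity, $\g$ is connected to the circuit with conditional probability at least $q_{z,r}(\mu)$. So $F$ has probability at least $cq_{z,r}(\mu)$.

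On $F\cap H$, the path from $\Lambda_r(z)$ meets this circuit, and hence $y\leftrightarrow\g$. The FKG inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:null}]
Fix $x$ and $J$, and drop $x$ from the notation. Let $f_j=|D_j|^{-15/16}\one_{D_j}$. For $j\le k$, \eqref{eq:sum} gives
$$f_j^\top\Sigma f_k\le C\ell_j^{-15/8}\ell_k^{-15/8}\,\ell_k^2\,\ell_j^{7/4}=C2^{-(k-j)/8}.$$
Hence $f=\sum_ja_jf_j$ satisfies $f^\top\Sigma f\le C_2\|a\|^2$ for an absolute constant $C_2$. We have $\sum_ja_jY_j=m^{-1/2}\sum_if^\top X^{(i)}$, so the variance bound follows from GHS.

Integrating GHS twice gives $\log Z(f)\le f^\top\Sigma f/2$ for $f\ge0$. Thus, for $a\ge0$,
$$\E_0\exp\Big(\sum_ja_jY_j\Big)=Z(f/\sqrt m)^m\le e^{C_2\|a\|^2/2}.$$
Let $g_0,\dots,g_J$ be independent standard normal variables, and let $\lambda^2=3/(4C_2)$. Then
$$e^{\lambda^2T_J/2}=\E_g\exp\Big(\lambda\sum_{j:Y_j>0}g_jY_j\Big)\le\sum_{F\subset\{0,\dots,J\}}\E_g\exp\Big(\lambda\sum_{j\in F}|g_j|Y_j\Big).$$
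Taking expectations under $\P_0$ yields
$$\E_0e^{\lambda^2T_J/2}\le2^{J+1}\,\E_ge^{3\|g\|^2/8}=4^{J+1}.$$
Set $C_0=8/\lambda^2$. The statistic $T_J(x)$ depends on $x$ only through $D_J(x)$, and there are $4^J$ such cells. By Markov's inequality and a union bound, the rejection probability is at most
$$\sum_{J\ge0}4^{2J+1}e^{-4(J+t_n)}\le6e^{-4t_n}.\qedhere$$
\end{proof}

\end{document}
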